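\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}


\begin{document}

\title[Non-compact Volterra-type operators fix $\ell^p$]
{A short proof that a non-compact Volterra-type operator on $H^p$
fixes a copy of $\ell^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Miihkinen's theorem that the operator
$$T_gf(z)=\int_0^z f(\zeta)g'(\zeta)\,d\zeta, \quad z\in\D,$$
with $g\in BMOA\setminus VMOA$ fixes an isomorphic copy of $\ell^p$ in
the Hardy space $H^p$, $1\le p<\infty$. The idea is to measure a single
sequence of test functions in several Hardy spaces at once. The
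boundedness of $T_g$ and H\"older's inequality then replace the
localization lemmas and the $H^p$ lower estimates of the earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

Each analytic function $g$ in the unit disc $\D$ induces a Volterra-type
integral operator
$$T_gf(z)=\int_0^z f(\zeta)g'(\zeta)\,d\zeta, \quad z\in\D.$$
On the Hardy space $H^p$ this operator is bounded exactly when
$g\in BMOA$. This is due to Pommerenke \cite{Pom} for $p=2$, to Aleman
and Siskakis \cite{AS} for $1\le p<\infty$, and to Aleman and Cima
\cite{AC} for $0<p<1$. Compactness corresponds to $g\in VMOA$ \cite{AS}.

A bounded operator on a Banach space is \emph{strictly singular} if it is
bounded below on no infinite-dimensional subspace. It \emph{fixes a copy
of $\ell^p$} if it is bounded below on some closed subspace isomorphic to
$\ell^p$. Compact operators are always strictly singular. Miihkinen
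\cite{M} proved the converse for $T_g$ in the following strong form, and
the purpose of this note is to simplify the proof.

\begin{theorem}\label{main}
If $1\le p<\infty$ and $g\in BMOA\setminus VMOA$, then
$T_g\colon H^p\to H^p$ fixes a copy of $\ell^p$. Consequently, a bounded
operator $T_g$ on $H^p$ is strictly singular if and only if it is
compact.
\end{theorem}

The proof in \cite{M}, whose strategy is related to that of \cite{LNST}
for composition operators, has three parts. First, the images of
normalized test functions are bounded below in $H^p$ by means of an
inequality from \cite[Theorem 3]{AC} and a formula from \cite{LMN} for
the distance to $VMOA$. Second, three localization lemmas show that the
test functions and their images concentrate at a boundary point. Third,
two gliding hump computations give the upper and lower $\ell^p$
estimates. In their extension to the unit ball, Miihkinen, Pau,
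Per\"al\"a and Wang \cite{MPPW} obtain the first part from the Carleson
measure description of $VMOA$ and from estimates of Pau, with separate
cases $p\le 2$ and $p>2$. They keep the other two parts.

We also use test functions and the Carleson measure description, but we
get the first two parts from one observation. If $k$ is a peak function
of height $1$ and width $\delta$, then boundedness alone gives
$\|T_gk\|_q^q\lesssim\delta$ on a whole range of exponents $q$. When
$g\notin VMOA$, suitable peaks satisfy the reverse inequality at $q=2$,
and H\"older's inequality carries it over to $q=p$. The upper bound at an
exponent $q<p$ shows that, after normalization in $H^p$, the images tend
to zero in measure. No localization on arcs and no division into cases
is needed. The third part is replaced by one classical lemma, which we
prove in a few lines.

The individual devices are not new. Deducing a lower $L^p$ bound from a
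lower $L^2$ bound and another upper bound is the familiar step in
Littlewood's proof of Khinchine's inequality. Lemma \ref{KP} goes back to
Kadec and Pe{\l}czy\'nski \cite{KP}, and the use of pairwise minima in
its proof is standard in Banach lattice theory. Boundedness on a scale of
spaces was connected with strict singularity by Hern\'andez, Semenov and
Tradacete \cite{HST}, whose result is discussed in \cite{M}. Miihkinen,
Nieminen, Saksman and Tylli \cite{MNST} pass from $H^2$ to $H^p$ by
interpolating compactness in their proof that $T_g$ fixes no copy of
$\ell^2$ when $p\ne2$. We use neither of these two results.

\section{Preliminaries}

Let $m$ and $A$ be the normalized Lebesgue measures on $\T=\partial\D$
and on $\D$. For $0<q<\infty$ we identify $H^q$ with a closed subspace of
$L^q=L^q(\T,m)$ through radial limits, and we write
$\|f\|_q^q=\int_\T|f|^q\,dm$. The constants implicit in $\lesssim$,
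$\gtrsim$ and $\simeq$ may depend on $g$ and on the exponents, but never
on the index $n$ or on the coefficients $\alpha$.

We quote two standard facts. The first was mentioned above.

\begin{theorem}[\cite{AS,AC}]\label{bounded}
For $0<q<\infty$, the operator $T_g$ is bounded on $H^q$ if and only if
$g\in BMOA$. For $1\le q<\infty$, it is compact on $H^q$ if and only if
$g\in VMOA$.
\end{theorem}

Only the implication ``$g\in BMOA\Rightarrow T_g$ is bounded'' is used to
construct the copy of $\ell^p$. Section \ref{comments} shows that the
range $q\ge1$ would be enough.

The second fact is the Carleson measure description of $VMOA$; see
\cite[Chapter VI]{Gar} or \cite[Section 6]{Gir}. Put
$$d\mu_g(z)=|g'(z)|^2(1-|z|^2)\,dA(z), \qquad
S(\omega,\delta)=\{z\in\D:|z-\omega|<\delta\}.$$
Then a function $g\in BMOA$ belongs to $VMOA$ if and only if
\begin{equation}\label{vmoa}
\sup_{\omega\in\T}\mu_g(S(\omega,\delta))=o(\delta)
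\quad\text{as }\delta\to0.
\end{equation}

Finally, if $g\in BMOA$, $f\in H^2$ and $T_gf=\sum_{j\ge1}b_jz^j$, then
$(T_gf)'=fg'$, and integration in polar coordinates gives
\begin{equation}\label{LP}
\int_\D|f|^2\,d\mu_g=\sum_{j=1}^\infty\frac{j}{j+1}|b_j|^2
\le\|T_gf\|_2^2.
\end{equation}

\section{Main result}

We first find test functions which, together with their images, have
$H^p$ norms of constant size and tend to zero in measure. We then show
that every sequence with these two properties has a subsequence spanning
$\ell^p$.

\begin{proposition}\label{test}
Let $1\le p<\infty$ and $g\in BMOA\setminus VMOA$. There are functions
$f_n\in H^p$ such that $\|f_n\|_p\simeq\|T_gf_n\|_p\simeq1$ and both
$(f_n)$ and $(T_gf_n)$ tend to zero in measure on $\T$.
\end{proposition}

\begin{proof}
Since \eqref{vmoa} fails, there are $\omega_n\in\T$ and positive
$\delta_n\to0$ with $\mu_g(S(\omega_n,\delta_n))\gtrsim\delta_n$. Set
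$$k_n(z)=\left(\frac{\delta_n}{1+\delta_n-\overline{\omega}_nz}\right)^4,
\qquad h_n=T_gk_n.$$
Then $|k_n|\le1$ on $\overline{\D}$ and $|k_n|\ge2^{-4}$ on
$S(\omega_n,\delta_n)$. By Parseval's formula,
$$\int_\T|k_n|^{1/2}\,dm=\frac{\delta_n^2}{(1+\delta_n)^2-1}\le\delta_n.$$
Hence Theorem \ref{bounded} gives
\begin{equation}\label{upper}
\|h_n\|_q^q\lesssim\|k_n\|_q^q\le\delta_n
\qquad\text{for each } \tfrac12\le q<\infty,
\end{equation}
while \eqref{LP} gives
$\|h_n\|_2^2\ge2^{-8}\mu_g(S(\omega_n,\delta_n))\gtrsim\delta_n$.

Take $\theta=1/(2p)$ and $q=3p/(2p-1)>1$, so that
$2=\theta p+(1-\theta)q$. By H\"older's inequality and \eqref{upper},
$$\delta_n\lesssim\|h_n\|_2^2
\le\bigl(\|h_n\|_p^p\bigr)^{\theta}\bigl(\|h_n\|_q^q\bigr)^{1-\theta}
\lesssim\bigl(\|h_n\|_p^p\bigr)^{\theta}\,\delta_n^{1-\theta}.$$
Thus $\|h_n\|_p^p\gtrsim\delta_n$. For $f_n=\delta_n^{-1/p}k_n$, this
bound and \eqref{upper} at the exponents $p$ and $1/2$ yield
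$$1\lesssim\|T_gf_n\|_p\lesssim\|f_n\|_p\le1, \qquad
\|T_gf_n\|_{1/2}\lesssim\|f_n\|_{1/2}\le\delta_n^{2-1/p}\to0.$$
Convergence in $L^{1/2}$ implies convergence in measure, so the proof is
complete.
\end{proof}

\begin{lemma}\label{KP}
Let $1\le p<\infty$. Suppose that $u_n\to0$ in measure and
$0<c\le\|u_n\|_p\le C$ for all $n$. Then, after passing to a subsequence,
$$\frac c2\,\|\alpha\|_{\ell^p}
\le\Bigl\|\sum_n\alpha_nu_n\Bigr\|_p\le2C\,\|\alpha\|_{\ell^p}$$
for every finitely supported scalar sequence $\alpha=(\alpha_n)$.
\end{lemma}

\begin{proof}
For fixed $j$, dominated convergence shows that
$\min(|u_j|,|u_n|)\to0$ in $L^p$ as $n\to\infty$. Choosing the terms one
at a time, we may therefore pass to a subsequence for which
$$\bigl\|\min(|u_j|,|u_n|)\bigr\|_p\le2^{-j-n}\,\frac c4
\qquad\text{whenever } j\ne n.$$
The sets $E_n=\{|u_n|>|u_j|\text{ for all }j\ne n\}$ are pairwise
disjoint. Put $v_n=u_n\chi_{E_n}$. At each point outside $E_n$ we have
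$|u_n|=\min(|u_j|,|u_n|)$ for some $j\ne n$, so
$$\sum_n\|u_n-v_n\|_p
\le\sum_n\sum_{j\ne n}\bigl\|\min(|u_j|,|u_n|)\bigr\|_p\le\frac c4.$$
In particular $3c/4\le\|v_n\|_p\le C$. Since the $v_n$ have disjoint
supports, $\|\sum\alpha_nv_n\|_p$ lies between
$(3c/4)\|\alpha\|_{\ell^p}$ and $C\|\alpha\|_{\ell^p}$. Replacing each
$v_n$ by $u_n$ changes this norm by at most
$(c/4)\max_n|\alpha_n|\le(c/4)\|\alpha\|_{\ell^p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $(f_n)$ from Proposition \ref{test}. Apply Lemma \ref{KP} to
$(f_n)$, and then to the image under $T_g$ of the resulting subsequence.
The conclusion of the lemma is inherited by subsequences, so after
relabelling we have
$$\Bigl\|\sum_n\alpha_nf_n\Bigr\|_p\simeq\|\alpha\|_{\ell^p}
\simeq\Bigl\|T_g\sum_n\alpha_nf_n\Bigr\|_p$$
for all finitely supported $\alpha$. By density, the closed linear span
of $(f_n)$ in $H^p$ is isomorphic to $\ell^p$, and $T_g$ is bounded below
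on it.

For the last assertion, a bounded non-compact $T_g$ has
$g\in BMOA\setminus VMOA$ by Theorem \ref{bounded}, and hence is not
strictly singular. Conversely, every compact operator is strictly
singular.
\end{proof}

\section{Some comments}\label{comments}

The proof does not rely in an essential way on the boundedness of $T_g$
on $H^q$ for $q<1$. That was used only to see that $T_gf_n\to0$ in
measure. For $p>1$ this also follows from
$\|T_gf_n\|_1\lesssim\delta_n^{1-1/p}$. For any $p\ge1$ one can instead
use a qualitative form of the integration by parts in \cite{M}. Assume
that $g(0)=0$ and, after passing to a subsequence, that
$\omega_n\to\omega$. For almost every $\zeta\in\T\setminus\{\omega\}$ the
function $g$ is bounded on the radius $[0,\zeta)$. On that radius
$f_n=\delta_n^{4-1/p}(1+\delta_n-\overline{\omega}_nz)^{-4}$ and $f_n'$
tend uniformly to zero. Hence so does
$$T_gf_n(z)=f_n(z)g(z)-\int_0^zf_n'(w)g(w)\,dw,$$
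and $T_gf_n\to0$ almost everywhere on $\T$.

With Theorem \ref{bounded} in its full range, the argument also produces
a fixed copy of $\ell^p$ when $0<p<1$. In the definition of $k_n$ replace
the power $4$ by $4/p$, which is allowed because the base has positive
real part. Then \eqref{upper} holds for $q\ge p/2$. Use H\"older's
inequality with $\theta=1/2$ and $q=4-p$, and use $L^{p/2}$ in place of
$L^{1/2}$. In Lemma \ref{KP}, choose the subsequence so that
$\sum_n\sum_{j\ne n}\|\min(|u_j|,|u_n|)\|_p^p\le c^p/4$. The
subadditivity of $\|\cdot\|_p^p$ then shows in the same way that
$\|\sum\alpha_nu_n\|_p^p$ lies between $(c^p/2)\sum|\alpha_n|^p$ and
$C^p\sum|\alpha_n|^p$.

\begin{thebibliography}{99}

\bibitem{AC}
A.~Aleman and J.~A.~Cima,
\emph{An integral operator on $H^p$ and Hardy's inequality},
J. Anal. Math. \textbf{85} (2001), 157--176.

\bibitem{AS}
A.~Aleman and A.~G.~Siskakis,
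\emph{An integral operator on $H^p$},
Complex Variables Theory Appl. \textbf{28} (1995), 149--158.

\bibitem{Gar}
J.~B.~Garnett,
\emph{Bounded Analytic Functions}, revised ed., Springer, 2007.

\bibitem{Gir}
D.~Girela,
\emph{Analytic functions of bounded mean oscillation},
in: Complex Function Spaces (Mekrij\"arvi, 1999),
Univ. Joensuu Dept. Math. Rep. Ser. \textbf{4} (2001), 61--170.

\bibitem{HST}
F.~L.~Hern\'andez, E.~M.~Semenov and P.~Tradacete,
\emph{Strictly singular operators on $L_p$ spaces and interpolation},
Proc. Amer. Math. Soc. \textbf{138} (2010), 675--686.

\bibitem{KP}
M.~I.~Kadec and A.~Pe{\l}czy\'nski,
\emph{Bases, lacunary sequences and complemented subspaces in the
spaces $L_p$},
Studia Math. \textbf{21} (1962), 161--176.

\bibitem{LMN}
J.~Laitila, S.~Miihkinen and P.~J.~Nieminen,
\emph{Essential norms and weak compactness of integration operators},
Arch. Math. (Basel) \textbf{97} (2011), 39--48.

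\bibitem{LNST}
J.~Laitila, P.~J.~Nieminen, E.~Saksman and H.-O.~Tylli,
\emph{Rigidity of composition operators on the Hardy space $H^p$},
Adv. Math. \textbf{319} (2017), 610--629.

\bibitem{M}
S.~Miihkinen,
\emph{Strict singularity of a Volterra-type integral operator on $H^p$},
Proc. Amer. Math. Soc. \textbf{145} (2017), 165--175; arXiv:1509.08356.

\bibitem{MNST}
S.~Miihkinen, P.~J.~Nieminen, E.~Saksman and H.-O.~Tylli,
\emph{Structural rigidity of generalised Volterra operators on $H^p$},
arXiv:1710.01252.

\bibitem{MPPW}
S.~Miihkinen, J.~Pau, A.~Per\"al\"a and M.~Wang,
\emph{Rigidity of Volterra-type integral operators on Hardy spaces of
the unit ball}, arXiv:2004.12671.

\bibitem{Pom}
Ch.~Pommerenke,
\emph{Schlichte Funktionen und analytische Funktionen von beschr\"ankter
mittlerer Oszillation},
Comment. Math. Helv. \textbf{52} (1977), 591--602.

\end{thebibliography}

\end{document}
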